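\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\C{{\mathscr C}}
\def\X{{\mathbf X}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cK{{\mathcal K}}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Vlasov--Poisson system with hyperbolic trapping]{Stability of vacuum for the Vlasov--Poisson system with hyperbolic and normally hyperbolic trapping}
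\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vacuum is asymptotically stable for the three-dimensional Vlasov--Poisson system on asymptotically flat backgrounds whose trapped set is hyperbolic or normally hyperbolic at the relevant energies. The trapped set may be fractal. No symmetry, integrability, or condition on caustics is assumed. The data are bounded, compactly supported, and of small mass. We show that the local mass decays exponentially, that the force field decays at the optimal rate $t^{-2}$, and that the distribution function satisfies modified scattering. The result applies to unbound massive particles with a Coulomb mean field outside any subextremal Kerr black hole. The proof uses velocity averaging to show that the mean field acts as a small Lipschitz perturbation on all but a small fraction of the particles still trapped. Finally, we show that a trapped set of measure zero is not sufficient for stability.
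\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of collisionless matter in $\R^3_x$, moving in a background that traps some of its particles. The basic example is the \emph{Vlasov--Poisson system with an external potential} $\Phi$,
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_xf-\nabla_x\Phi\cdot\nabla_vf-\mu\nabla_x\phi\cdot\nabla_vf=0,\\
\Delta_x\phi=\rho(f):=\int_{\R^3_v}f\dd v,\\
f(0,x,v)=f_0(x,v).
\end{cases}
\end{equation}
The sign $\mu=1$ corresponds to gravitation and $\mu=-1$ to a plasma. The \emph{trapped set} $K_e$ is the union of the bounded orbits of energy $e$ of the Hamiltonian $\frac12|v|^2+\Phi(x)$.

For $\Phi=0$, Bardos and Degond \cite{BD85} proved that small solutions disperse. Modified scattering was obtained by Choi and Kwon \cite{CK16}, and the logarithmic correction was identified by Ionescu, Pausader, Wang, and Widmayer \cite{IPWW22}; see also \cite{P22,B26}. Pausader, Widmayer, and Yang \cite{PWY} treated a repulsive point charge. Kepka and Widmayer \cite{KW25} treated radial data on unbound orbits around an attractive point mass. In these works no particle is trapped.

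Trapping is unavoidable outside a black hole, where the trapped null geodesics form a normally hyperbolic set \cite{WZ11,D15}. Decay for the linear Vlasov equation on such backgrounds is studied in \cite{ABJ18,B23,V24,We24}. Velozo Ruiz \cite{V23} proved a non-linear stability theorem for the Einstein--massless Vlasov system in spherical symmetry.

To study the interaction between trapping and a mean field without symmetry, A.~and R.~Velozo Ruiz \cite{VV23} introduced the model $\Phi=-|x|^2/2$, and proved decay for small data. Bigorgne and the same authors \cite{BVV23} proved modified scattering for this model in dimension two. Huang and Kwon \cite{HK26} constructed its scattering map, and Huang \cite{H26} treated dimension one. In this model the trapped set is a single point, and the flow is linear. The motivation stated in \cite{BVV23} is the stability of collisionless systems with more general hyperbolic dynamics, particularly with a normally hyperbolic trapped set as in Kerr spacetimes. The closest non-linear result we know for a chaotic flow is due to Chaubet, Han-Kwan, and Rivi\`ere \cite{CHR24}. It concerns mixing on closed Anosov manifolds with a smooth interaction kernel.

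A general trapped set presents several obstacles. Its invariant distributions need not be differentiable, so they do not provide commuting vector fields. Derivatives of $f$ grow at the Lyapunov rate, which can be much larger than the rate of escape. The unstable manifolds can fold over physical space and focus the matter. Lastly, a bounded density only generates a log-Lipschitz force, and hyperbolicity need not survive such a perturbation.

In this paper, we prove the stability of vacuum for a class of trapped sets that contains both the hyperbolic and the normally hyperbolic ones. We never differentiate $f$. Instead, we show that the mass $m(t)$ remaining in the trapping region satisfies
\begin{equation}\label{key}
m(t_2)\le Ce^{-\gamma(t_2-t_1)}+C(1+t_2-t_1)\,m(t_1-t_*)^{8/7},\qquad 0\le t_1\le t_2,
\end{equation}
for some constants $C,\gamma,t_*>0$. The first term counts the particles on which the mean field acts, on time average, as a small Lipschitz perturbation. The second term counts all the others. Since $8/7>1$, the inequality forces exponential decay.

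\subsection{A first look at the main results}

Throughout, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\Delta^{-1}$ is convolution with $-(4\pi|x|)^{-1}$. We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on the fixed parameters of the problem.

\begin{theorem}[Stability of vacuum under hyperbolic trapping]\label{thm1}
Let $\Phi$ be smooth with $|\partial^\alpha\Phi|\lesssim\langle x\rangle^{-1-|\alpha|}$ for each $\alpha$, and let $I\subset(0,\infty)$ be a compact interval. Assume that for each $e\in I$ one of the following holds:
\begin{itemize}
\item $K_e$ is empty;
\item $K_e$ is hyperbolic and contains no connected component of its energy level;
\item $K_e$ lies in a normally hyperbolic invariant manifold.
\end{itemize}
Consider bounded, compactly supported data $f_0\ge0$ with energies in $I$, whose mass is small in terms of this bound and this support. Then the solutions of \eqref{VP} are global, and the following holds for $1\le p<\infty$.
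\begin{enumerate}[label=(\alph*)]
\item The mass in any bounded region decays exponentially.
\item We have $\|\nabla_x\phi(t)\|_{L^\infty}\lesssim(1+t)^{-2}$ and $\|\rho(f)(t)\|_{L^p}\lesssim(1+t)^{-3+3/p}$.
\item There are functions $f_\infty$ and $\phi_{\mathrm{asymp}}=\Delta_v^{-1}\int f_\infty\dd x$ such that
\[
f\Big(t,\ x+tv+\int_1^ts\nabla\Phi(sv)\dd s+\mu\log t\,\nabla\phi_{\mathrm{asymp}}(v),\ v\Big)\longrightarrow f_\infty(x,v)\quad\text{in }L^p_{x,v}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The trapping studied in \cite{VV23,BVV23} occurs when $\Phi$ is radial, with negative radial derivative away from the origin, and equal to $1-|x|^2/2$ near it. Every $I$ is then allowed.
\item A fractal example is the field of three or more fixed repulsive point charges, no three of them collinear. At high energies its trapped set is hyperbolic and transversally a Cantor set \cite{K02}. The singularities are inaccessible, so they can be smoothed out.
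\item The polynomial rates are optimal for all nonzero data, by Theorem \ref{thmB}. We do not identify the optimal exponential rate. We assume nothing on caustics, and we do not claim decay of the density for $p=\infty$.
\end{enumerate}
\end{remark}

The proof works for general convex Hamiltonians, including relativistic ones, and it allows for an absorbing region. This leads to a result on black hole exteriors.

\begin{theorem}[Unbound matter outside a Kerr black hole]\label{thm2}
Consider particles of unit mass outside a Kerr black hole with $|a|<M$. Let them follow the geodesic flow in Kerr--Schild coordinates, perturbed by their own Coulomb field and by that of the charge absorbed by the black hole, as in \eqref{system} below. Let the data be bounded, compactly supported in the region where the energy exceeds the rest mass, and of small mass. Then the solutions are global, they satisfy (a) and (b) of Theorem \ref{thm1}, and modified scattering holds in $L^p_{x,v}$ for $1\le p<\infty$.
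\end{theorem}

\begin{remark}
The geodesic flow, the horizon, and the trapped set in Theorem \ref{thm2} are exactly those of Kerr. The field equation is a model, namely the flat Poisson equation in the Kerr--Schild coordinates. We make no claim on the Einstein--Vlasov or Vlasov--Maxwell systems, nor on massless particles.
\end{remark}

In \cite{VV23,BVV23}, trapping is called unstable when the points with bounded future form a null set. This property alone does not suffice in Theorem \ref{thm1}.

\begin{theorem}[Trapping of measure zero does not imply stability]\label{thm3}
There is $\Phi\in C_c^\infty(\R^3)$ for which the points with bounded forward orbit form a null set, while \eqref{VP} with $\mu=1$ has nonzero steady states $0\le f_n\in C_c^\infty$ with $\|f_n\|_{L^\infty}\to0$. Their supports shrink to a point of energy $1$.
\end{theorem}

\subsection{Outline of the paper}
\begin{itemize}
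\item \textbf{Section \ref{sec2}.} We introduce the general system and the hypotheses on the trapped set. We collect the analytic tools.
\item \textbf{Section \ref{sec3}.} We give the precise form of the results.
\item \textbf{Section \ref{sec4}.} We prove an escape estimate that tolerates rough perturbations of the flow.
\item \textbf{Section \ref{sec5}.} We prove \eqref{key} within a bootstrap argument, and deduce global existence and decay.
\item \textbf{Section \ref{sec6}.} We obtain the asymptotic profiles and modified scattering.
\item \textbf{Section \ref{sec7}.} We verify the hypotheses in the examples, and prove Theorem \ref{thm3}.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{The general system}

We write $z=(x,v)\in\R^6$. Let $H(x,v)=h(v)+H_1(x,v)$, with $h$ and $H_1$ smooth. We always assume the following.
\begin{enumerate}
\item[(H1)] The Hessians $\nabla_v^2H$ and $\nabla^2h$ are positive definite, and $\nabla h(0)=0$. For all $\alpha,\beta$, we have $|\partial_x^\alpha\partial_v^\beta H_1|\lesssim\langle x\rangle^{-1-|\alpha|}$, locally uniformly in $v$.
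\end{enumerate}
In particular, $H$ is uniformly convex in $v$ on each set $\{|v|\le P\}$. We put $\hat v:=\nabla h(v)$. We denote by $\X=(\nabla_vH,-\nabla_xH)$ the Hamiltonian vector field, and by $\varphi_t$ its flow.

Let $\cO\subset\R^3$ be a bounded open set with smooth boundary, and let $\Omega=\R^3\setminus\cO$. Particles are absorbed when they enter $\cO$, but their field remains. Fix $\chi\in C_c^\infty(\cO)$ of integral one, and set $\Psi=\Delta^{-1}\chi$. We allow $\cO=\emptyset$, in which case $\Psi=0$. The system we study is
\begin{equation}\label{system}
\begin{cases}
\partial_tf+\nabla_vH\cdot\nabla_xf-(\nabla_xH+\mu F)\cdot\nabla_vf=0\quad\text{for }x\in\Omega,\\
F=\nabla_x\phi+q(t)\nabla\Psi,\qquad \phi=\Delta^{-1}\rho,\qquad\rho=\int f\dd v,\\
q(t)=\|f_0\|_{L^1}-\|f(t)\|_{L^1},
\end{cases}
\end{equation}
where $f=0$ over $\cO$. It reduces to \eqref{VP} when $H=\frac12|v|^2+\Phi$ and $\cO=\emptyset$.

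Suppose that $f\in C([0,T];L^1)$ is bounded and has bounded support. Then $F$ is continuous, bounded, and log-Lipschitz in $x$. Hence the \emph{characteristics} $Z=(X,V)$, defined by
\[
\dot Z=\X(Z)-(0,\mu F(t,X)),\qquad Z(0,z)=z,
\]
are unique, depend continuously on $z$, and preserve Lebesgue measure. We call $f$ a \emph{solution} if $f(t)$ is the image under $Z(t,\cdot)$ of the part of $f_0$ whose characteristics have not entered $\cO$ before time $t$. Along a characteristic,
\begin{equation}\label{accel}
\ddot X=\mathbf a(X,V)-\mu\nabla_v^2H(X,V)F(t,X),\qquad \mathbf a:=\X(\nabla_vH).
\end{equation}
By (H1), $|\partial_x^\alpha\partial_v^\beta\mathbf a|\lesssim\langle x\rangle^{-2-|\alpha|}$ locally uniformly in $v$.

\begin{lemma}\label{far}
Let $I\subset(h(0),\infty)$ be compact. There are $R_1,P_1,c_0>0$ such that, if $|x|\ge R_1$ and $\dist(H(x,v),I)\le c_0$, then
\[
P_1^{-1}\le|v|\le P_1,\qquad|\nabla_vH|^2+x\cdot\mathbf a\ge2c_0 .
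\]
\end{lemma}

\begin{proof}
The function $h$ is coercive, so $h>\max I+2$ on a large sphere. For large $|x|$, we have $H(x,\cdot)>\max I+1$ on this sphere, and by convexity also outside it. Inside it, $H(x,\cdot)\to h$ in $C^1$ and $x\cdot\mathbf a\to0$ as $|x|\to\infty$. Since $\min I>h(0)$, both $v$ and $\nabla h(v)$ stay away from zero when $c_0$ is small.
\end{proof}

\subsection{Unstable trapped sets}

Let $K$ be a compact invariant set of the flow. Consider the following condition.
\begin{enumerate}
\item[(U1)] There are a continuous invariant splitting $\R^6=E^{cs}_z\oplus E^u_z$ over $K$, with $k=\dim E^u\ge1$, and a time $T_0>0$, such that $\varphi:=\varphi_{T_0}$ satisfies
\[
\Lambda(z):=\min_{w\in E^u_z,\ |w|=1}|D\varphi(z)w|\ \ge\ 10\max\big(1,\|D\varphi(z)|_{E^{cs}_z}\|\big),\qquad z\in K.
\]
\end{enumerate}
Any constant larger than one in place of $10$ gives the same condition, after increasing $T_0$.

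We recall the strong unstable manifold theorem \cite{HPS77}, cutting off $\X$ away from $K$ if necessary. Under (U1), each $z\in K$ lies on an injectively immersed smooth manifold $W(z)$ tangent to $E^u_z$. We have $\varphi_tW(z)=W(\varphi_tz)$, and $W(z')=W(z)$ for $z'\in K\cap W(z)$. Let $W_r(z)$ be the closed ball of radius $r$ for the intrinsic distance of $W(z)$. For some $r_0>0$, the discs $W_{4r_0}(z)$ are graphs over domains of $E^u_z$, they depend continuously on $z$ in the $C^2$ topology, and $\varphi^{-1}$ contracts them by a factor of at least two.

\begin{definition}
The set $K$ is \emph{unstable} if it satisfies (U1) and
\begin{enumerate}
\item[(U2)] $K$ contains no disc $W_r(z)$ with $z\in K$ and $r>0$.
\end{enumerate}
\end{definition}

The \emph{trapped set} $K_e$ is the union of the complete bounded orbits of $\X$ that have energy $e$ and stay over $\Omega$.

\begin{definition}
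A compact interval $I\subset(h(0),\infty)$ is \emph{admissible} if the following holds.
\begin{enumerate}
\item[(H2)] The set $K_I:=\bigcup_{e\in I}K_e$ is bounded. Moreover, $v$ is bounded on every maximal forward orbit that has energy in $I$ and stays over $\Omega$.
\item[(H3)] For each $e\in I$, the set $K_e$ is empty or unstable.
\end{enumerate}
\end{definition}

Under (H2), the sets $K_e$ and $K_I$ are compact. For $H=\frac12|v|^2+\Phi$, condition (H2) is automatic. Indeed, $v$ is bounded by conservation of energy, and $|x|^2$ is uniformly convex along orbits in $\{|x|\ge R_1\}$ by Lemma \ref{far}.

\subsection{Elliptic estimates and velocity averages}

Let $\|\cdot\|_*$ be the norm dual to $W^{1,\infty}(\R^3)$. Let $\mathsf M[\varrho]$ be the Hardy--Littlewood maximal function of $|\nabla^2\Delta^{-1}\varrho|$.

\begin{lemma}\label{elliptic}
Let $\varrho\in L^1\cap L^6(\R^3)$ and $\psi=\Delta^{-1}\varrho$. For all $x,y\in\R^3$ and $0<\ell\le1$, we have
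\begin{enumerate}[label=(\alph*)]
\item $\|\nabla\psi\|_{L^\infty}\lesssim\|\varrho\|_{L^1}^{1/5}\|\varrho\|_{L^6}^{4/5}$ and $|\nabla\psi(x)-\nabla\psi(y)|\lesssim\|\varrho\|_{L^6}|x-y|^{1/2}$;
\item $\|\nabla\psi\|_{L^\infty}\lesssim\ell^{1/2}\|\varrho\|_{L^6}+\ell^{-3}\|\varrho\|_*$;
\item $|\nabla\psi(x)-\nabla\psi(y)|\lesssim\big(\mathsf M[\varrho](x)+\mathsf M[\varrho](y)\big)|x-y|$ and $\|\mathsf M[\varrho]\|_{L^2}\lesssim\|\varrho\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the kernel of $\nabla\Delta^{-1}$ smoothly at a scale $\ell>0$. The inner part has $L^{6/5}$ norm $O(\ell^{1/2})$. The outer part is $O(\ell^{-2})$, with gradient $O(\ell^{-3})$. This gives (b), and the first bound in (a) after optimizing $\ell$. The second bound follows from the Calder\'on--Zygmund and Morrey inequalities. Part (c) is the usual pointwise inequality for continuous Sobolev functions (see the appendix of \cite{CD08}), together with the maximal theorem.
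\end{proof}

We use the averaging lemma of DiPerna and Lions \cite{DL89} in the following form.

\begin{lemma}\label{averaging}
Let $G,G_0,G_1\in L^2(\R_t\times\R^3_x\times\R^3_u)$ vanish for $|u|\ge P$, and satisfy $\partial_tG+u\cdot\nabla_xG=G_0+\nabla_u\cdot G_1$. Then
\[
\Big\|\int G\dd u\Big\|_{H^{1/4}(\R\times\R^3)}\le C_P\big(\|G\|_{L^2}+\|G_0\|_{L^2}+\|G_1\|_{L^2}\big).
\]
\end{lemma}

\subsection{Local existence}

\begin{lemma}\label{local}
For bounded $f_0\ge0$ with compact support over $\Omega$, the system \eqref{system} has a local solution. Every solution can be continued as long as its support stays bounded, and $q$ is nondecreasing and locally Lipschitz.
\end{lemma}

\begin{proof}
Let $f_0$ be supported in $\{|z|\le P\}$. Consider the fields $F$ on $[0,T]\times\{|x|\le P+1\}$ whose supremum, log-Lipschitz constant in $x$, and $C^{1/7}$ seminorm in $t$ are at most $B$. They form a compact convex set for the uniform norm. Transport $f_0$ along the characteristics of such a field, with absorption.

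If $T$ is small in terms of $B$, the support stays in $\{|z|\le P+1\}$. The density and the speeds are then bounded independently of $B$. A particle absorbed during $[s,t]$ is within $C(t-s)$ of $\partial\cO$ at time $s$. Hence
\[
|q(t)-q(s)|+\|\rho(t)-\rho(s)\|_*\lesssim t-s .
\]
By Lemma \ref{elliptic}(b), the new field $\nabla\phi+q\nabla\Psi$ belongs to the same set if $B$ is large.

We check that it depends continuously on $F$. The characteristics do. So does the absorption time of a characteristic that avoids $\{x\in\partial\cO,\ \nabla_vH\in T_x\partial\cO\}$. By convexity, this set is a submanifold of codimension two. A characteristic meeting it is within $C\eta$ of it at some time in $\eta\mathbb Z$. The corresponding initial points have measure $O(\eta^{-1}\eta^2)$ for all $\eta>0$, so they form a null set. Continuity follows by dominated convergence and compactness.

Schauder's theorem gives a solution. The construction can be restarted at any time, with any initial value of $q$, which gives the continuation statement.
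\end{proof}

Uniqueness plays no role below, since our estimates hold for every solution. In particular, they hold for the classical solutions of \eqref{VP}.

\section{The main results}\label{sec3}

\subsection{Precise statements}

Fix an admissible interval $I$, a compact set $\mathcal S\subset\{x\in\Omega,\ H\in I\}$, and $A>0$. From now on, constants may depend on $H,\cO,\chi,I,\mathcal S$, and $A$.

\begin{theorem}\label{thmA}
There are $\e_0,c>0$ with the following property. Let $f_0$ be measurable, with
\[
0\le f_0\le A\mathbf 1_{\mathcal S},\qquad\e:=\|f_0\|_{L^1}\le\e_0 .
\]
Then every maximal solution of \eqref{system} is global, and satisfies the following for $t\ge0$.
\begin{enumerate}[label=(\alph*)]
\item For every $R'>0$, we have $\int_{|x|\le R'}\rho(t,x)\dd x\le C_{R'}\,\e^{1/2}e^{-ct}$.
\item For every $1\le p<\infty$, we have $\|\rho(t)\|_{L^p}\le C_p\,\e^{1/(2p)}(1+t)^{-3+3/p}$.
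\item We have $\|\nabla_x\phi(t)\|_{L^\infty}\lesssim\e^{1/4}(1+t)^{-2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $f$ be as in Theorem \ref{thmA}, let $q_\infty=\lim_{t\to\infty}q(t)$, and let $1\le p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item The rescaled density $Q(t,u):=t^3\rho(t,tu)$ converges in $L^p_u$ to a function $Q_\infty$.
\item Set $\phi_{\mathrm{asymp}}:=\Delta^{-1}Q_\infty$. For $t\ge1$ and $u\in\R^3$,
\[
|t^2\nabla_x\phi(t,tu)-\nabla\phi_{\mathrm{asymp}}(u)|\lesssim t^{-1/8}.
\]
\item Set $\C(t,v):=\int_1^t\mathcal A(s,s\hat v,v)\dd s$, where
\[
\mathcal A(s,x,v):=\nabla_vH_1+s\nabla^2h(v)\Big(\nabla_xH_1+\mu q_\infty\nabla\Psi(x)+\frac{\mu}{s^2}\nabla\phi_{\mathrm{asymp}}\Big(\frac xs\Big)\Big).
\]
Then $f(t,x+t\hat v+\C(t,v),v)$ converges in $L^p_{x,v}$ to a function $f_\infty$.
\item The measure $Q_\infty\dd u$ is the image of $f_\infty\dd x\dd v$ under $(x,v)\mapsto\hat v$, and $\|f_\infty\|_{L^1}+q_\infty=\|f_0\|_{L^1}$.
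\end{enumerate}
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} follow from these statements and from Propositions \ref{hyp} and \ref{kerr}.

\section{Escape from unstable trapped sets}\label{sec4}

In this section, $K$ is an unstable compact invariant set. For $y\in K$, let $J_n(y)$ be the Jacobian of $D\varphi^n(y)$ restricted to $E^u_y$.

\subsection{The unperturbed flow}

The first lemma is a quantitative form of a classical density argument; compare \cite{BR75,AP08}.

\begin{lemma}\label{pressure}
There are $C,\beta>0$ with the following property. Let $y\in K$, $n\ge0$, and $0<r\le r_0$. Let $y_i\in K\cap W_{r_0}(y)$ be points whose images $\varphi^ny_i$ are $r$-separated in $W(\varphi^ny)$. Then
\[
\sum_iJ_n(y_i)^{-1}\le Cr^{-k}e^{-\beta n}.
\]
\end{lemma}

\begin{proof}
We write $|\cdot|$ for the volume on the leaves. Backward iterates of the discs shrink geometrically and are bounded in $C^2$. Thus, for $z\in K$, the Jacobian of $\varphi^{-n}$ on $W_{2r_0}(\varphi^nz)$ is comparable to $J_n(z)^{-1}$, uniformly in $n$ and $z$.

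By (U2), the continuity of the discs, and compactness, there is $\eta>0$ such that each $W_{r_0/3}(z)$, $z\in K$, contains a set of volume at least $\eta$ at distance at least $\eta$ from $K$. We call this set a hole. Choose $n_0$ with $2^{-n_0}r_0<\eta$, and consider the decreasing sequence of sets
\[
A_n:=\bigcup_{z\in K\cap W_{r_0}(y)}\varphi^{-n}W_{r_0}(\varphi^nz)\subset W_{2r_0}(y).
\]

Let $\{z_j\}$ be a maximal $r_0$-separated subset of $\varphi^n(K\cap W_{r_0}(y))$. The discs $W_{2r_0}(z_j)$ cover $\varphi^nA_n$. The discs $W_{r_0/3}(z_j)$ are disjoint and lie in $\varphi^nA_n$. Their holes miss $\varphi^nA_{n+n_0}$, since this set is within $2^{-n_0}r_0$ of $K$. Pulling back by $\varphi^n$ gives $|A_n\setminus A_{n+n_0}|\gtrsim|A_n|$. Therefore $|A_n|\lesssim e^{-\beta n}$ for some $\beta>0$.

Finally, the sets $\varphi^{-n}W_{r/3}(\varphi^ny_i)$ are disjoint subsets of $A_n$, of volume $\gtrsim r^kJ_n(y_i)^{-1}$.
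\end{proof}

Let $P^u_y$ and $P^{cs}_y$ be the projections of the splitting at $y$. Define the cones
\[
\mathcal C_\theta(y):=\{w\in\R^6:|P^{cs}_yw|\le\theta|P^u_yw|\}.
\]

\begin{lemma}\label{leaf}
Let $r>0$ be small. Suppose that $y,y'\in K$ satisfy, for all $j\ge0$,
\[
|\varphi^{-j}y'-\varphi^{-j}y|\le2r,\qquad\varphi^{-j}y'-\varphi^{-j}y\in\mathcal C_1(\varphi^{-j}y).
\]
Then $y'\in W_{r_0}(y)$.
\end{lemma}

\begin{proof}
Let $w$ be the difference of two points within $O(r)$ of $z\in K$. Their images differ by $w'=D\varphi(z)w+O(r|w|)$. By (U1), if $w\in\mathcal C_1(z)$, then $w'\in\mathcal C_1(\varphi z)$ and $|P^uw'|\ge\frac12\Lambda(z)|P^uw|$. Otherwise, $|P^{cs}w'|\le\frac15\Lambda(z)|P^{cs}w|$.

Choose $y''\in W_{Cr}(y)$ with $y''-y'\in E^{cs}_y$, and put $\Lambda_j=\prod_{i=1}^j\Lambda(\varphi^{-i}y)$. The point $y''$ satisfies the hypotheses on $y'$, with $Cr$ in place of $2r$. By the first alternative, both $\varphi^{-j}y'$ and $\varphi^{-j}y''$ are within $C2^j\Lambda_j^{-1}$ of $\varphi^{-j}y$.

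If $y'\ne y''$, then $y''-y'\notin\mathcal C_1(y)$, so none of their backward differences lies in the cone. The second alternative gives $|y''-y'|\lesssim5^{-j}\Lambda_j\cdot2^j\Lambda_j^{-1}$ for all $j$, a contradiction.
\end{proof}

\subsection{Rough perturbations}

In the next statement each curve has its own forcing term. These terms need not come from a Lipschitz vector field.

\begin{proposition}\label{escape}
There are $\delta,\gamma,C>0$ with the following property. Let $\mathcal F$ be a family of Lipschitz curves $z:[0,T]\to\R^6$ staying within $\delta$ of $K$, and put $w_z:=\dot z-\X(z)$. Assume that, for all $z,z'\in\mathcal F$ and almost every $t$,
\[
|w_z(t)|\le\delta,\qquad|w_z(t)-w_{z'}(t)|\le\big(\kappa_z(t)+\kappa_{z'}(t)\big)|z(t)-z'(t)|,
\]
where $\kappa_z\ge0$ has integral at most $\delta$ on every interval of length at most one. If the set $\{z(0):z\in\mathcal F\}$ is measurable, then its volume is at most $Ce^{-\gamma T}$.
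\end{proposition}

\begin{proof}
We choose constants $\theta,r,n_1,\sigma$ in this order, and then $n_2$ and $\delta\le r/2$. Write $z_n=z(nT_0)$ for $0\le n\le N:=\lfloor T/T_0\rfloor$. Gr\"onwall's inequality gives $|z_{n+1}-\varphi(z_n)|\lesssim\delta$. It also gives
\begin{equation}\label{lin}
z_{n+1}-z'_{n+1}=D\varphi(y)(z_n-z'_n)+O(r|z_n-z'_n|)
\end{equation}
whenever $z_n$ and $z'_n$ are within $r$ of $y\in K$. Indeed, during one step, $d=z-z'$ solves $\dot d=D\X(\varphi_sy)d+O((r+\kappa_z+\kappa_{z'})|d|)$.

\emph{Step 1: Bunches of curves.} For $\cG\subset\mathcal F$, let $\cG_n=\{z_n:z\in\cG\}$. Call $\cG$ an \emph{$n$-bunch} if there are $p_0,\dots,p_n\in K$ such that
\[
|z_j-p_j|\le r,\qquad z_j-z'_j\in\mathcal C_\theta(p_j)\qquad\text{for all }z,z'\in\cG,\ 0\le j\le n.
\]
Let $\mathcal H^k$ be the Hausdorff outer measure. If $\theta$ is small, and then $r$ is small, every nonempty $n$-bunch has the following properties, with $n<N$ in (i) and (ii).
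\begin{enumerate}[label=(\roman*)]
\item If $\cG_{n+1}\subset\bar B(y,r)$ for some $y\in K$, then $\cG$ is an $(n+1)$-bunch.
\item If $\cG_n\subset\bar B(y,r)$ with $y\in K$, then $\mathcal H^k(\cG_n)\le e^{\beta/2}J_1(y)^{-1}\mathcal H^k(\cG_{n+1})$.
\item $\mathcal H^k(\cG_n)\le1$.
\end{enumerate}
For (i), by (U1) and \eqref{lin} the differences at step $n+1$ lie in $\mathcal C_{\theta/2}(\varphi p_n)$. This cone is contained in $\mathcal C_\theta(y)$, because $|y-\varphi p_n|\lesssim r$.

Next, let $P=P^u_{p_n}$. The set $\cG_n$ is a $(1+\theta)$-Lipschitz image of $P\cG_n$, which gives (iii). By \eqref{lin}, the set $D\varphi(p_n)P\cG_n$ is a $(1+C\theta+Cr)$-Lipschitz image of $\cG_{n+1}$. Its measure is $J_1(p_n)\mathcal H^k(P\cG_n)$. Since $J_1$ is continuous and positive, (ii) follows.

\emph{Step 2: Long bunches are close to unstable leaves.} Choose $n_1\ge1$ such that $C(r/2)^{-k}e^{-\beta n_1/2}\le\frac12$, with the constants of Lemma \ref{pressure}. Choose $\sigma>0$ such that, for $\delta\le\sigma$ and $y'\in K$,
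\begin{equation}\label{follow}
|z_n-y'|\le\sigma\quad\Longrightarrow\quad|z_{n+j}-\varphi^jy'|\le r/2\quad\text{for }0\le j\le n_1.
\end{equation}
We claim that, if $n_2$ is large and $\delta$ is small, then for every $n$-bunch with $n\ge n_2$ there is $y\in K$ such that $\cG_n$ lies within $\sigma$ of $K\cap W_{r_0}(y)$.

Suppose not, and take counterexamples with $n\to\infty$ and $\delta\to0$. Pick a curve $z$ in each of them. Along a subsequence, $z_n\to y\in K$. Each counterexample contains a curve $z'$ with $\dist(z'_n,K\cap W_{r_0}(y))>\sigma$, and we may assume $z'_n\to y'\in K$. For fixed $j$, we have $z_{n-j}\to\varphi^{-j}y$ and $z'_{n-j}\to\varphi^{-j}y'$. So $y$ and $y'$ satisfy the hypotheses of Lemma \ref{leaf}. Hence $y'\in K\cap W_{r_0}(y)$, a contradiction.

\emph{Step 3: Iteration.} Let $b_n$ be the supremum of $\mathcal H^k(\cG_n)$ over all $n$-bunches. Take an $n$-bunch $\cG$ with $n_2\le n\le N-n_1$, and take $y$ as in Step 2. Let $\{y_i\}\subset K\cap W_{r_0}(y)$ be a maximal set whose image under $\varphi^{n_1}$ is $r/2$-separated in the leaf.

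By backward contraction, the orbit of any point of $K\cap W_{r_0}(y)$ stays within $r/2$ of the orbit of some $y_i$ for $n_1$ steps. By \eqref{follow}, $\cG$ is the union of the families
\[
\cG^i:=\{z\in\cG:|z_{n+j}-\varphi^jy_i|\le r\text{ for }0\le j\le n_1\}.
\]
They are $(n+n_1)$-bunches by (i). From (ii) and Lemma \ref{pressure},
\[
\mathcal H^k(\cG_n)\le\sum_ie^{\beta n_1/2}J_{n_1}(y_i)^{-1}b_{n+n_1}\le\tfrac12b_{n+n_1}.
\]

Now cover the $r/2$-neighborhood of $K$ by a fixed finite number of balls $\bar B(y,r)$ with $y\in K$. Properties (i) and (ii) give $b_n\lesssim b_{n+1}$ for all $n<N$. We use this for $n<n_2$, and conclude with (iii) that $b_0\lesssim2^{-N/n_1}$. The curves starting in one of these balls, and in a given affine plane parallel to $E^u_y$, form a $0$-bunch. Fubini's theorem finishes the proof.
\end{proof}

\section{Global existence of small mass solutions}\label{sec5}

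\subsection{The bootstrap argument}

Let $f$ be a solution with data as in Theorem \ref{thmA}. The norm $\|\rho(t)\|_{L^6}$ is continuous in time, and initially $O(\e^{1/6})$. We assume that on an interval $[0,T]$,
\begin{equation}\label{BA}\tag{BA}
\|\rho(t)\|_{L^6}\le(1+t)^{-5/2}.
\end{equation}
By Lemma \ref{elliptic}(a), this gives
\begin{equation}\label{field}
|\nabla\phi(t,x)|\lesssim\frac{\e^{1/5}}{(1+t)^2},\qquad|\nabla\phi(t,x)-\nabla\phi(t,y)|\lesssim\frac{|x-y|^{1/2}}{(1+t)^{5/2}}.
\end{equation}
We first confine the characteristics. We then prove \eqref{key}. Lastly, we show that the escaping particles disperse, which improves \eqref{BA}. All constants are independent of $T$, and $\e$ is taken small.

\subsection{Confinement of the characteristics}

Let $U$ be the closed unit neighborhood of $\mathcal S\cup K_I$. Fix $R\ge R_1$ so that $\{|x|<R\}$ contains $\overline{\cO}$ and the projection of $U$. Consider the open set
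\[
\mathcal E:=\{(x,v):x\in\cO\text{ or }|x|>R\}.
\]
For $z\in\mathcal S$, the \emph{exit time} is $\tau(z):=\inf\{t\in[0,T]:Z(t,z)\in\mathcal E\}$, with $\inf\emptyset=\infty$. We say that $z$ \emph{escapes} if $\tau<\infty$ and $|X(\tau,z)|=R$. We define
\[
m(t):=\int_{\{\tau\ge t\}}f_0\dd z,\qquad t\le T,
\]
so that $m(t)=\e$ for $t\le0$. A \emph{$\sigma$-pseudo-orbit} is a Lipschitz curve with $|\dot z-\X(z)|\le\sigma$. By \eqref{field}, the characteristics are $C\e^{1/5}$-pseudo-orbits.

\begin{lemma}\label{confine}
There is a compact set $\mathcal N$ that contains every characteristic from $\mathcal S$ up to its exit time. Until absorption, we have $|V|\lesssim1$ and $|H(Z(t,z))-H(z)|\lesssim\e^{1/5}$. If $z$ escapes, then
\begin{equation}\label{out}
|X(t,z)|^2\ge R^2+c_0(t-\tau(z))^2,\qquad\tau(z)\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Along a characteristic,
\[
\frac{\mathrm d}{\mathrm dt}(H+\mu q\Psi)=-\mu\dot X\cdot\nabla\phi+\mu\dot q\Psi .
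\]
Since $q$ is monotone and at most $\e$, the bound on the energy holds as long as $V$ stays in a fixed ball.

Consider a point of the compact set $U\cap\{x\in\Omega,\ H\in I\}$. By (H2), its orbit under $\varphi_t$ either reaches $\mathcal E$, or is bounded and stays over $\Omega$. In the second case it accumulates on $K_I$, so it lies in the interior of $U$ at some time $t\ge1$. Both conclusions persist under small perturbations.

By compactness and Gr\"onwall's inequality, there are therefore $\sigma>0$ and a compact set $\mathcal N$ with the following property. A $\sigma$-pseudo-orbit starting in $U\cap\{x\in\Omega,\ \dist(H,I)\le\sigma\}$ remains in $\mathcal N$ until it reaches $\mathcal E$, or until it lies in $U$ at a time at least one unit later. For small $\e$, the energy bound allows us to iterate this property up to the exit time.

If $z$ escapes, then $X\cdot\dot X\ge0$ at time $\tau$. As long as $|X|\ge R$ and $\dist(H,I)\le c_0$, Lemma \ref{far} bounds $V$. Hence $|X|\lesssim1+t$, and $|X||F(t,X)|\lesssim\e^{1/5}$. By \eqref{accel} and Lemma \ref{far}, $\frac{\mathrm d^2}{\mathrm dt^2}|X|^2\ge2c_0$. A continuity argument completes the proof.
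\end{proof}

By \eqref{out}, there is a constant $t_*$ such that
\begin{equation}\label{localmass}
\int_{|x|\le2R+1}\rho(t,x)\dd x\le m(t-t_*).
\end{equation}
For $e\in I$, let $\delta_e$ be the constant of Proposition \ref{escape} for $K_e$. If $K_e$ is empty, put $\delta_e=1$, and regard the distance to $K_e$ as infinite.

\begin{lemma}\label{nearK}
There are $T_*>0$, finitely many energies $e_i\in I$, and a Borel partition $\mathcal S=\bigcup\mathcal S_i$ such that
\[
\dist(Z(t,z),K_{e_i})\le\delta_{e_i}\qquad\text{for }z\in\mathcal S_i,\quad T_*\le t\le\min(\tau(z),T)-T_*.
\]
\end{lemma}

\begin{proof}
For each $e\in I$ there is $\eta_e>0$ with the following property. Every $\eta_e$-pseudo-orbit defined on $[-1/\eta_e,1/\eta_e]$, with values in $\mathcal N\cap\{x\in\Omega,\ |H-e|\le2\eta_e\}$, is within $\delta_e$ of $K_e$ at time zero. Otherwise, a limit of counterexamples would be a complete bounded orbit over $\Omega$, of energy $e$, not contained in $K_e$.

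Cover $I$ by finitely many intervals $(e_i-\eta_{e_i},e_i+\eta_{e_i})$. Partition $\mathcal S$ according to the initial energy, and apply Lemma \ref{confine}.
\end{proof}

\subsection{Key lemma: a small mass has a small density}

Let $\rho_{\mathrm{in}}:=\rho\mathbf 1_{\{|x|\le2R\}}$. Since $\rho$ is bounded, $\|\rho_{\mathrm{in}}\|_{L^2}^2$ is controlled by the local mass. After integration in time, we gain a power.

\begin{lemma}\label{gain}
For $0\le t_1\le t_2\le T$, we have
\[
\int_{t_1}^{t_2}\|\rho_{\mathrm{in}}(t)\|_{L^2}^2\dd t\lesssim(1+t_2-t_1)\,m(t_1-t_*)^{8/7}.
\]
\end{lemma}

\begin{proof}
Extend $F$ by zero outside $[0,T]$. Fix $s\in[0,T]$ and a small constant $\eta>0$, and write $m=m(s-t_*)$. Let $g$ be obtained by transporting $f(s)\mathbf 1_{\{|x|\le2R+1\}}$ along the characteristics, without absorption, over $[s-\eta,s+2\eta]$. If $\eta$ is small, $g$ is supported in a fixed compact set, and $\rho_{\mathrm{in}}\le\rho(g)$ on $[s,s+\eta]\cap[0,T]$. We have $0\le g\le A$, and $g(t)$ has mass at most $m$ by \eqref{localmass}.

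By convexity, $(x,v)\mapsto(x,u)=(x,\nabla_vH(x,v))$ is a diffeomorphism onto its image. Let $G$ be the density of $g\dd x\dd v$ in these variables. Then $G$ is bounded, $\int G\dd u=\rho(g)$, and $\|G(t)\|_{L^2}^2\lesssim m$. Moreover,
\[
\partial_tG+u\cdot\nabla_xG=-\nabla_u\cdot(\mathbf bG),
\]
where the acceleration $\mathbf b$, given by \eqref{accel}, is bounded on the support of $G$. After a cutoff in time, Lemma \ref{averaging} gives $\int_s^{s+\eta}\|\rho(g)\|_{H^{1/4}_x}^2\dd t\lesssim m$.

The spatial Fourier transform of $\rho(g)$ is bounded by $m$. Splitting at a frequency $\lambda>0$, we get
\[
\int_s^{s+\eta}\|\rho(g)\|_{L^2}^2\dd t\lesssim\lambda^3m^2+\lambda^{-1/2}m.
\]
If $m>0$, take $\lambda=m^{-2/7}$. We conclude by summing over intervals of length $\eta$, since $m(\cdot)$ is nonincreasing.
\end{proof}

\subsection{Exponential decay of the local mass}

We now integrate a maximal function along the characteristics. This device comes from the work of Crippa and De Lellis \cite{CD08} on flows of Sobolev vector fields.

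\begin{proposition}\label{decay}
Inequality \eqref{key} holds for $0\le t_1\le t_2\le T$. Moreover, there is $c>0$ such that $m(t)\le\e^{1/2}e^{-ct}$ for $t\le T$.
\end{proposition}

\begin{proof}
Write $\mathsf M(t,x)=\mathsf M[\rho_{\mathrm{in}}(t)](x)$. On $\{|x|\le R\}$, the fields generated by $\rho-\rho_{\mathrm{in}}$ and by $q\chi$ have gradient $O(\e)$. So Lemma \ref{elliptic}(c) gives
\[
|F(t,x)-F(t,y)|\le C_1\big(\e+\mathsf M(t,x)+\mathsf M(t,y)\big)|x-y|,\qquad|x|,|y|\le R.
\]
Let $\delta=\min_i\delta_{e_i}$. For $z\in\mathcal S$ with $\tau(z)\ge t_2$, put
\[
b(z):=\int_{t_1}^{t_2}\mathsf M(t,X(t,z))\dd t.
\]
We call such a point \emph{good} if $2C_1b(z)\le\delta$, and \emph{bad} otherwise.

For $t<t_2$, these particles have not been absorbed and lie in $\{|x|\le R\}$. Hence
\[
\int_{\mathrm{bad}}f_0\dd z\lesssim\int_{\{\tau\ge t_2\}}b\,f_0\dd z\le\int_{t_1}^{t_2}\!\!\int\mathsf M\,\rho_{\mathrm{in}}\dd x\dd t\lesssim\int_{t_1}^{t_2}\|\rho_{\mathrm{in}}\|_{L^2}^2\dd t.
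\]
By Lemma \ref{gain}, this is bounded by the second term in \eqref{key}.

For the good points, we may assume $t_2-t_1>2T_*$. Restrict the characteristics of the good points of $\mathcal S_i$ to $[t_1+T_*,t_2-T_*]$. By Lemma \ref{nearK}, they satisfy the hypotheses of Proposition \ref{escape} for $K_{e_i}$, with $\kappa_z(t)=C_1(\e+\mathsf M(t,X(t,z)))$. Since volume is preserved and $f_0\le A$, the good points carry mass $O(e^{-\gamma(t_2-t_1)})$. Here $\gamma$ is the least of finitely many rates. This proves \eqref{key}.

Let $\gamma'=\gamma/17$. We claim that $m(t)\le e^{-\gamma't}$. This is clear for $t\le t_0:=|\log\e|/\gamma'$. Suppose that $t>t_0$, and that the claim is known up to time $15t/16$. Then \eqref{key}, with $t_1=15t/16$ and $t_2=t$, gives
\[
m(t)\le Ce^{-\frac{17}{16}\gamma't}+C(1+t)e^{-\frac{15}{14}\gamma't}\le e^{-\gamma't},
\]
because $t_0$ is large when $\e$ is small. The claim follows by induction on the intervals $[0,(16/15)^jt_0]$. Since also $m\le\e$, we may take $c=\gamma'/2$.
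\end{proof}

\subsection{Decay estimates for the spatial density}

We use a finite-difference version of the argument of Bardos and Degond \cite{BD85}. It only requires the H\"older bound in \eqref{field}.

Consider two characteristics that satisfy $|V|,|V'|\le L$ and $s/L\le|X|,|X'|\le Ls$ at a time $s\ge1$. Let $D=X-X'$. The points $X$ and $X'$ can be joined within $\{|x|\ge s/L\}$ by a path of length $O(|D|)$. Since $\dot X=\nabla_vH(X,V)$, hypothesis (H1) gives
\begin{equation}\label{dV}
|V-V'|\lesssim|\dot D|+s^{-2}|D|.
\end{equation}
Using \eqref{accel}, and then \eqref{field} and $|D|\lesssim s$, we obtain
\begin{align}
|\ddot D|&\lesssim|\nabla\phi(s,X)-\nabla\phi(s,X')|+s^{-3}|D|+s^{-2}|\dot D|\label{D1}\\
&\lesssim s^{-5/2}|D|^{1/2}+s^{-2}|\dot D|.\label{D2}
\end{align}
The constants depend on $L$.

\begin{lemma}\label{spread}
For an integer $n\ge0$, let $\rho_n$ be the spatial density of the particles that escape with $\tau\in[n,n+1)$. If $4(n+1)\le t\le T$, then $\|\rho_n(t)\|_{L^\infty}\lesssim(n+1)^3t^{-3}$.
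\end{lemma}

\begin{proof}
Since $\rho\lesssim1$, we may assume that $t$ is large. Consider two of these particles with $X(t)=X'(t)$. Put $s_0=2(n+1)\le t/2$. By \eqref{out}, estimate \eqref{D2} holds on $[s_0,t]$ with a uniform constant. Also $|D(s_0)|\lesssim s_0$.

Let $B=\sup_{[s_0,t]}|D|$ and $b=|\dot D(t)|$. Gr\"onwall's inequality, backward from $t$, gives $|\dot D(s)|\lesssim b+B^{1/2}s^{-3/2}$. Inserting this in \eqref{D2}, we get $|\dot D(s)-\dot D(t)|\lesssim b/s+B^{1/2}s^{-3/2}$. Since $D(t)=0$, it follows that
\[
|D(s)+(t-s)\dot D(t)|\lesssim b\log t+B^{1/2},\qquad s_0\le s\le t.
\]
At $s=s_0$, this yields $tb\lesssim s_0+B^{1/2}$ for large $t$. Taking the supremum over $s$ then yields $B\lesssim s_0+B^{1/2}$. Thus $B\lesssim s_0$ and $b\lesssim s_0/t$.

By \eqref{dV}, the momenta of these particles over a given point lie in a ball of radius $O(s_0/t)$. The lemma follows from $f\le A$.
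\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The density $\rho_n$ has mass at most $m(n)$. The particles present at time $t$ that are not covered by Lemma \ref{spread} have bounded density, and mass at most $m(t/4-1)$. By interpolation and Proposition \ref{decay},
\[
\|\rho(t)\|_{L^p}\lesssim\sum_{n\ge0}m(n)^{1/p}\Big(\frac{n+1}{1+t}\Big)^{3-3/p}+m(t/4-1)^{1/p}\le\frac{C_p\,\e^{1/(2p)}}{(1+t)^{3-3/p}}.
\]
For $p=6$ and small $\e$, this improves \eqref{BA} by a factor of two. So \eqref{BA} holds on the whole interval of existence. By Lemmata \ref{confine} and \ref{local}, the solution is global.

Part (b) has just been proved, and (c) follows from Lemma \ref{elliptic}(a). For (a), note that \eqref{localmass} holds for any radius, with a larger $t_*$.
\end{proof}

\section{Modified scattering}\label{sec6}

We now use the results of Section \ref{sec5} with $T=\infty$. By Proposition \ref{decay}, we have $\int\tau f_0\dd z\lesssim1$ and $0\le q_\infty-q(t)\le m(t)$.

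\subsection{The asymptotic profile of the force field}

If $z$ escapes, then $|\dot V|\lesssim t^{-2}$ for $t\ge2(\tau+1)$. Hence $V$ has a limit $v_\infty$, which is nonzero by Lemma \ref{far}. For these times, $|V-v_\infty|+|\dot X-\hat v_\infty|\lesssim t^{-1}$. Therefore
\begin{equation}\label{rough}
|X(t)-t\hat v_\infty|\lesssim1+\tau+\log t,\qquad t\ge1.
\end{equation}

Let $Q_\infty$ be the image of the escaping part of $f_0\dd z$ under $z\mapsto\hat v_\infty$. The measure $Q(t)$ is the image of the part not yet absorbed under $z\mapsto X(t,z)/t$. These two parts differ by a mass of at most $m(t)$. So \eqref{rough} gives
\[
\|Q(t)-Q_\infty\|_*\lesssim t^{-1}(1+\log t).
\]
By Theorem \ref{thmA}(b), $Q(t)$ is bounded in each $L^p$ with $p<\infty$. Thus $Q_\infty$ belongs to all these spaces. Lemma \ref{elliptic}(b), applied to $Q(t)-Q_\infty$ with $\ell=t^{-1/4}$, proves Theorem \ref{thmB}(b).

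The field $\nabla\phi_{\mathrm{asymp}}$ is bounded and $\frac12$-H\"older. Consequently, for $v,v'$ in a compact subset of $\R^3\setminus\{0\}$ and $t\ge2$,
\begin{equation}\label{Cbound}
|\C(t,v)|\lesssim\log t,\qquad|\C(t,v)-\C(t,v')|\lesssim|v-v'|^{1/2}\log t.
\end{equation}

\subsection{Convergence of the modified characteristics}

For any characteristic, whether or not it meets the support of $f$, define
\[
w(t):=\big(X(t)-t\hat V(t)-\C(t,V(t)),\ V(t)\big).
\]
For fixed $t$, the map $(X,V)\mapsto w$ is a homeomorphism of $\R^6$ that preserves measure.

\begin{lemma}\label{modchar}
Let $L\ge1$, and let $t'\ge t$ with $t$ large in terms of $L$. If a characteristic satisfies $L^{-1}\le|V(s)|\le L$ and $|X(s)-s\hat V(s)|\le L\log s$ on $[t,t']$, then $|w(t')-w(t)|\le C_Lt^{-1/8}$.
\end{lemma}

\begin{proof}
The hypotheses give $|X(s)|\gtrsim s$, so $|\dot V|\lesssim s^{-2}$. With $v=V(t')$, we get $|V(s)-v|\lesssim s^{-1}$ and $|X(s)-s\hat v|\lesssim\log s$. By Theorem \ref{thmB}(b), (H1), and the H\"older continuity of $\nabla\phi_{\mathrm{asymp}}$,
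\begin{align*}
\frac{\mathrm d}{\mathrm ds}(X-s\hat V)&=\nabla_vH_1(X,V)-s\nabla^2h(V)\dot V\\
&=\mathcal A(s,X,V)+O(s^{-9/8})=\partial_s\C(s,v)+O(s^{-9/8}).
\end{align*}
We integrate over $[t,t']$, and use \eqref{Cbound} to replace $\C(t,v)$ by $\C(t,V(t))$.
\end{proof}

By \eqref{rough} and this lemma, $w(t)$ converges for every escaping particle. Its limit lies in the interior of one of the compact sets
\[
\cB_L:=\{|x|\le L,\ L^{-1}\le|v|\le L\}.
\]

Fix $L\ge2$, and let $t_1$ be large in terms of $L$. For $t\ge t_1$, let $\Xi_t$ be the map $w(t_1)\mapsto w(t)$. We apply Lemma \ref{modchar} and \eqref{Cbound}, with a continuity argument forward and backward in time. This shows that $\Xi_t$ is defined on $\cB_{4L}$, and that
\begin{equation}\label{nest}
\Xi_t(\cB_L)\subset\cB_{2L},\qquad\cB_{3L}\subset\Xi_t(\cB_{4L})\subset\cB_{5L}.
\end{equation}
These characteristics avoid $\cO$ after time $t_1$. The maps $\Xi_t$ are continuous, injective, and measure preserving. They converge uniformly on $\cB_{4L}$ to a continuous map $\Xi_\infty$.

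\begin{lemma}\label{inj}
The map $\Xi_\infty$ is injective on a subset of $\cB_{4L}$ of full measure.
\end{lemma}

\begin{proof}
These characteristics satisfy $|X(s)-s\hat V(s)|\lesssim\log s$. So the image of Lebesgue measure on $\cB_{4L}$ under $X(s)$ has density $O(s^{-3}\log^3s)$, and its $L^2$ norm is $O(s^{-3/2}\log^{3/2}s)$. Put $\kappa(s)=\mathsf M[\rho(s)](X(s))$. Since $\|\mathsf M[\rho(s)]\|_{L^2}\lesssim s^{-3/2}$, we obtain
\[
\int_{\cB_{4L}}\int_{t_1}^\infty s\,\kappa(s)\dd s\dd w\lesssim\int_{t_1}^\infty s^{-2}\log^{3/2}s\dd s<\infty.
\]
Hence $\int_{t_1}^\infty s\kappa\dd s<\infty$ for almost every characteristic.

Take two such characteristics with the same limit, and let $D=X-X'$. Then $|V-V'|\lesssim s^{-1}$, $|D|\lesssim\log s$, and $\dot D\to0$. We integrate \eqref{D2} from infinity and use \eqref{dV}. This gives $|\dot D|+|V-V'|\lesssim s^{-3/2}\log s$. By \eqref{Cbound},
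\[
D=s(\hat V-\hat V')+\C(s,V)-\C(s,V')+o(1)\longrightarrow0.
\]
Thus $B(t):=\sup_{s\ge t}(|D|+s|\dot D|)$ is finite. By \eqref{D1} and Lemma \ref{elliptic}(c),
\[
B(t)\le\int_t^\infty s|\ddot D|\dd s\lesssim B(t)\int_t^\infty\big(s\kappa+s\kappa'+s^{-2}\big)\dd s,
\]
where $\kappa'$ refers to the second characteristic. So $B(t)=0$ for large $t$, and the two characteristics coincide.
\end{proof}

\subsection{The scattering state}

\begin{proof}[Proof of Theorem \ref{thmB}(c)]
Let $g(t,x,v)=f(t,x+t\hat v+\C(t,v),v)$, and let $\eta>0$. Since $m(t)\to0$ and $w(t)$ converges for every escaping particle, we can choose $L$, and then $t_1$, so that $g(t_1)$ has mass at most $\eta$ outside $\cB_L$. Put $g_1=g(t_1)\mathbf 1_{\cB_L}$. Then
\[
\|g(t)-g_1\circ\Xi_t^{-1}\|_{L^1}\le\eta,\qquad t\ge t_1.
\]

By Lemma \ref{inj} and Lusin's theorem, there is a compact set $Y\subset\cB_{4L}$ with $|\cB_{4L}\setminus Y|\le\eta$, on which $\Xi_\infty$ is injective and $g_1$ is continuous. The function $g_1\circ(\Xi_\infty|_Y)^{-1}$ is continuous on $\Xi_\infty(Y)$. Extend it to a continuous function with values in $[0,A]$. Multiply it by a cutoff equal to one on $\cB_{2L}$ and supported in $\cB_{3L}$, and call the result $\psi$.

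By \eqref{nest}, we have $\psi\circ\Xi_\infty=g_1$ on $Y$, and
\[
\|g_1\circ\Xi_t^{-1}-\psi\|_{L^1}=\|g_1-\psi\circ\Xi_t\|_{L^1(\cB_{4L})}\longrightarrow\|g_1-\psi\circ\Xi_\infty\|_{L^1(\cB_{4L})}\le A\eta.
\]
Since $\eta$ is arbitrary, $g(t)$ is Cauchy in $L^1$. As $0\le g\le A$, it converges in every $L^p$ with $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a) and (d)]
For $\psi\in C_c(\R^3_x\times(\R^3_v\setminus\{0\}))$, put
\[
Q^\psi(t,u):=t^3\int\psi\big(tu-t\hat v-\C(t,v),v\big)\dd v.
\]
Then $\|Q(t)-Q^\psi(t)\|_{L^1}\le\|g(t)-\psi\|_{L^1}$. Change variables to $y=t(u-\hat v)$. On the support of the integrand, $|y|\lesssim\log t$. So, for large $t$, the point $u$ lies in a fixed compact subset of $\nabla h(\R^3\setminus\{0\})$.

Let $v_u=(\nabla h)^{-1}(u)$. Then $v=v_u+O(t^{-1}\log t)$, and $\C(t,v)=\C(t,v_u)+o(1)$ by \eqref{Cbound}. After translating $y$ by $\C(t,v_u)$, we find that
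\[
Q^\psi(t,u)\longrightarrow\frac1{\det\nabla^2h(v_u)}\int\psi(y,v_u)\dd y
\]
uniformly in $u$. The limit is the density of the image of $\psi\dd x\dd v$ under $(x,v)\mapsto\hat v$.

Letting $\psi\to f_\infty$ in $L^1$, we see that $Q(t)$ converges in $L^1$ to the image of $f_\infty$. This limit must be $Q_\infty$. Convergence in $L^p$ follows by interpolation with the bound in $L^{2p}$. The identity for the mass follows from $\|g(t)\|_{L^1}+q(t)=\e$.
\end{proof}

\section{Examples of trapped sets}\label{sec7}

\subsection{Hyperbolic and normally hyperbolic trapping}

Let $\Sigma_e=\{H=e\}$, and suppose that $K_e$ is compact. We call $K_e$ \emph{hyperbolic} if it contains no equilibrium, and there is a continuous invariant splitting $T\Sigma_e=E^s\oplus\R\X\oplus E^u$ over $K_e$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded.

A submanifold $\Gamma\supset K_e$ is \emph{normally hyperbolic} along $K_e$ if there is a continuous invariant splitting $\R^6=E^s\oplus T\Gamma\oplus E^u$ over $K_e$, with $E^u\ne0$. Here $E^s$ is uniformly contracted and $E^u$ is uniformly expanded, in both cases more strongly than $T\Gamma$.

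\begin{proposition}\label{hyp}
The set $K_e$ is unstable in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item it lies in a submanifold $\Gamma$ that is normally hyperbolic along $K_e$;
\item it is hyperbolic and contains no connected component of $\Sigma_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), take $E^{cs}=E^s\oplus T\Gamma$. Condition (U2) holds because $W(z)$ is not tangent to $\Gamma$.

In case (b), the bundle $E^s\oplus E^u$ is symplectic, and its two summands are isotropic. So $\dim E^u=2$. The symplectic orthogonal $E^c$ is an invariant plane bundle containing $\X$. The flow preserves $\X$ and $\mathrm dH$, and the kernel of $\mathrm dH$ on $E^c$ is $\R\X$. Hence $D\varphi_t$ grows at most linearly on $E^c$. This gives (U1) with $E^{cs}=E^c\oplus E^s$.

Let $G$ be the interior of $K_e$ in $\Sigma_e$. We first show that $W_r(z)\subset K_e$ implies $z\in G$. The local weak stable manifolds of the points of $W_r(z)$ fill a neighborhood of $z$ in $\Sigma_e$. The orbits from this neighborhood converge to $K_e$. By Poincar\'e's theorem for the Liouville measure, almost all its points are recurrent, and so they belong to $K_e$. Since $K_e$ is closed, $z\in G$.

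Now suppose that (U2) fails, so that $G\ne\emptyset$. Almost every $y\in G$ is backward recurrent. For such $y$, some backward iterate of $W_{r_0}(y)$ lies in $G$, and thus $W_{r_0}(y)\subset G$. By continuity, $W_{r_0}(y)\subset K_e$ for every $y\in\overline G$. The previous paragraph gives $\overline G=G$. So $G$ contains a connected component of $\Sigma_e$, a contradiction.
\end{proof}

\subsection{Unbound timelike geodesics in Kerr spacetimes}

Let $|a|<M$. In ingoing Kerr--Schild coordinates $(t,x)$, the Kerr metric is
\[
-\mathrm dt^2+|\mathrm dx|^2+\frac{2Mr^3}{r^4+a^2x_3^2}\,\ell\otimes\ell,\qquad\frac{x_1^2+x_2^2}{r^2+a^2}+\frac{x_3^2}{r^2}=1,
\]
where $\ell=\mathrm dt+\ell_i(x)\mathrm dx^i$ is null for the Minkowski metric. The functions $\ell_i$ are symbols of order zero for large $x$. We take $\cO=\{r<r_+\}$, where $r_+=M+\sqrt{M^2-a^2}$. We multiply the last term of the metric by a cutoff that vanishes for $r\le r_+/4$ and equals one for $r\ge r_+/2$. This does not affect the exterior.

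Define $H(x,v)$ by requiring that $-H\,\mathrm dt+v\cdot\mathrm dx$ be dual to a future unit timelike vector. In terms of the lapse $\alpha$, the shift $\beta$, and the metric $\gamma$ of the slices,
\[
H=\alpha\sqrt{1+\gamma^{ij}v_iv_j}-\beta^iv_i .
\]
Thus (H1) holds with $h=\langle v\rangle$. The orbits of $H$ are the timelike geodesics, parametrized by $t$.

\begin{proposition}\label{kerr}
Every compact interval $I\subset(1,\infty)$ is admissible.
\end{proposition}

The corresponding normal hyperbolicity for null geodesics is proved in \cite{WZ11,D15}. The count of roots below goes back to Wilkins \cite{Wi72}.

\begin{proof}
We use Carter's equations \cite{C68,ON95}. In $\{r>r_+\}$, let $(r,p_r)$ and $(\omega,p_\omega)\in T^*\mathbb S^2$ be the Boyer--Lindquist coordinates on phase space, and let $u=\cos\theta$. The energy $e$, the axial angular momentum $L$, and
\[
\cK=p_\theta^2+\frac{(L-ae\sin^2\theta)^2}{\sin^2\theta}+a^2\cos^2\theta\ge0
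\]
are conserved. Put $\mathcal Q=\cK-(L-ae)^2$, $b=a^2(e^2-1)$, and $\kappa=\mathcal Q+L^2-b$. Then $|p_\omega|^2=\mathcal Q+L^2+bu^2$.

In this proof, dots denote derivatives in Mino time $\lambda$. The ratio $\mathrm dt/\mathrm d\lambda$ is a smooth positive function on phase space. With $\Delta_r=r^2-2Mr+a^2$, we have
\begin{equation}\label{carter}
\dot r=\Delta_rp_r,\qquad\dot r^2=\cR(r),\qquad\ddot r=\tfrac12\cR'(r),\qquad\ddot u=-\kappa u-2bu^3,
\end{equation}
where
\begin{align*}
\cR(r)&=\big(e(r^2+a^2)-aL\big)^2-\Delta_r(r^2+\cK)\\
&=(e^2-1)r^4+2Mr^3-\kappa r^2+2M\cK r-a^2\mathcal Q .
\end{align*}

\emph{Step 1: The trapped set.} The sum of the roots of $\cR$ is negative, so at most three of them lie in $[r_+,\infty)$. Also $\cR(r_+)\ge0$, and $\cR>0$ near infinity. Hence $\cR$ has at most two roots in $(r_+,\infty)$, counted with multiplicity. Moreover,
\begin{equation}\label{horizon}
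\cR(r_+)=0\quad\Longrightarrow\quad\cR'(r_+)=-2(r_+-M)(r_+^2+\cK)<0.
\end{equation}
It follows that $\cR$ is not positive on any interval bounded by two roots in $[r_+,\infty)$. So $K_e$ consists of the orbits on which $r$ is constant, equal to a double root larger than $r_+$. At this root $\cR''>0$, and $\cR'=0$ forces $\kappa>0$.

On any forward orbit over $\Omega$, the function $r$ is eventually monotone. If it tends to $r_+$, then $\cR(r_+)>0$ by \eqref{horizon}, and the geodesic crosses the horizon at a finite time $t$ \cite{ON95}. Timelike geodesics on the horizon enter $\cO$ at once. So an orbit that stays over $\Omega$ keeps away from the horizon. Its momentum is then bounded, by the conservation laws and Lemma \ref{far}.

On $K_I$, we have $r\le|x|\le R_1$ by Lemma \ref{far}, and $|L|\le\sqrt{\cK}+|a|e$. Suppose that $\cK\to\infty$ along a sequence in $K_I$. Then a subsequence of $\cR/\cK$ converges to a constant minus $\Delta_r$. This polynomial has no critical point in $[r_+,R_1]$, a contradiction. Thus $\cK$ and $L$ are bounded on $K_I$. By \eqref{horizon} and compactness, $r$ stays away from $r_+$ on $K_I$. This proves (H2).

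\emph{Step 2: The normal directions.} Near $K_I$, let $r_c(e,L,\cK)$ be the nondegenerate critical point of $\cR$ close to $r$. Put
\[
\nu=\sqrt{\cR''(r_c)/2},\qquad\xi_\pm=\dot r\pm\nu(r-r_c).
\]
By \eqref{carter}, $\dot\xi_\pm=\pm\nu\xi_\pm+O((r-r_c)^2)$. So, along $K_I$, the flow pulls back $\mathrm d\xi_\pm$ to $e^{\pm\nu\lambda}\mathrm d\xi_\pm$.

The conserved quantities are even in $p_r$, so $\partial_{p_r}\xi_\pm=\Delta_r>0$ on $K_I$. The covectors $\mathrm d\xi_\pm$ are linearly independent there. Otherwise their ratio would grow like $e^{2\nu\lambda}$ along an orbit in a compact set. Hence $\Gamma=\{\xi_+=\xi_-=0\}$ is a submanifold of dimension four near $K_I$, and it contains $K_I$.

\emph{Step 3: The tangential directions.} We show that $D\varphi_t$ grows polynomially on $T\Gamma$ over $K_I$. Since $\kappa>0$ and $b\ge0$, every solution of the equation for $u$ is periodic. A solution of amplitude $u_0$ has the period
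\[
\int_0^{2\pi}\big(\kappa+bu_0^2(1+\sin^2s)\big)^{-1/2}\dd s.
\]
This is a smooth function of the data and the parameters, including at $u_0=0$. So the derivatives of $(u,\dot u)(\lambda)$ with respect to the data and the parameters grow at most linearly.

Consider $\pi=(u,\dot u,e,L,\mathcal Q):\Gamma\to\R^5$. A vector in $\ker\mathrm d\pi$ annihilates $\mathrm dr$ and $\mathrm dp_r$, so it is tangent to $T^*\mathbb S^2$. It also annihilates $\mathrm du$, $\mathrm d\dot u$, $\mathrm dL$, and $\mathrm d|p_\omega|^2$. Away from the poles, it is therefore a multiple of the generator $\mathbf Y$ of axial rotations.

At a pole, use coordinates $y\in\R^2$ from the tangent plane, with momentum $p$. We have $|p|^2\ge\kappa>0$. The last three covectors are $\mp p\cdot\mathrm dy$, $p_2\mathrm dy_1-p_1\mathrm dy_2$, and $2p\cdot\mathrm dp$, so the same conclusion holds.

Thus $\ker\mathrm d\pi=\R\mathbf Y$ over $K_I$, where $\mathbf Y$ is invariant and nowhere zero. The linearized flow in Mino time grows at most linearly on $T\Gamma/\R\mathbf Y$, and so at most quadratically on $T\Gamma$. Passing from $\lambda$ to $t$ adds a multiple of $\X$, whose coefficient is bounded by a constant times the time integral of this growth. The growth remains polynomial.

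\emph{Step 4: The splitting.} Put $E^{cs}=\ker\mathrm d\xi_+$. The quotient $E^{cs}/T\Gamma$ is contracted, so $D\varphi_t$ grows polynomially on $E^{cs}$. The quotient $\R^6/E^{cs}$ is expanded exponentially.

Choose a continuous vector field $\mathbf n$ on $K_I$ with $\mathrm d\xi_+(\mathbf n)=1$. Let $\mathbf n_j(z)$ be the multiple of $D\varphi_j\,\mathbf n(\varphi_{-j}z)$ on which $\mathrm d\xi_+$ equals one. Then $\mathbf n_{j+1}-\mathbf n_j$ is an exponentially small multiple of the image under $D\varphi_j$ of a bounded vector in $E^{cs}$. So $\mathbf n_j$ converges uniformly, and its limit spans an invariant complement $E^u$. This gives (U1). Condition (U2) holds because $K_e\subset\{\xi_+=0\}$, and $E^u$ is transverse to this hypersurface.
\end{proof}

\subsection{A null trapped set with small steady states}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\zeta\in C_c^\infty([0,1))$ be nonincreasing and nonzero. Put
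\[
G(y,u)=\prod_{i=1}^3\zeta(y_i^2+u_i^2),\qquad\psi=\Delta^{-1}\int G\dd u<0.
\]
The function $\partial_3\psi$ is odd in $y_3$, superharmonic in $\{y_3>0\}$, and tends to zero at infinity. By the maximum principle and Hopf's lemma, $y_3\partial_3\psi\gtrsim y_3^2$ on $[-3,3]^3$. So, for a large constant $B$, the positive function $P(y)=\frac12y_3^2-B\psi(y)$ is nonincreasing in $|y_3|$ on this cube.

Let $\vartheta\ge0$ be a cutoff supported in the cube, equal to one on $[-2,2]^3$, and nonincreasing in $|y_3|$. Let $\Phi_0\in C_c^\infty$ be radial, nonincreasing, and equal to one on the unit ball. For $n\ge2$, put
\[
\ell_n=10^{-n},\qquad\omega_n=e^{-n^2},\qquad y^{(n)}=\ell_n^{-1}x-(10,0,0).
\]
The cubes $\{y^{(n)}\in[-3,3]^3\}$ are disjoint and lie in the unit ball. Define
\[
\Phi(x)=\Phi_0(x)+\sum_{n\ge2}\ell_n^2\Big[\vartheta(y)\Big(\frac{\omega_n^2}2(y_1^2+y_2^2)+\omega_n^6P(y)\Big)\Big]_{y=y^{(n)}}.
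\]
The series converges in every $C^j$ norm, and $x_3\partial_3\Phi\le0$.

Along any orbit, $\frac{\mathrm d}{\mathrm dt}(x_3v_3)\ge v_3^2$. Hence $\int_0^\infty v_3^2\dd t<\infty$ on every bounded forward orbit. By Poincar\'e's theorem, almost every point with bounded forward orbit is recurrent, and such a point must have $v_3=0$. So these points form a null set.

Finally, set
\[
f_n(x,v)=\frac{B\omega_n}{\ell_n^3}\,G(y^{(n)},u),\qquad u=\frac1{\ell_n}\Big(\frac{v_1}{\omega_n},\frac{v_2}{\omega_n},\frac{v_3}{\omega_n^3}\Big).
\]
Its potential is $\phi_n=B\ell_n^2\omega_n^6\psi(y^{(n)})$. Near the support of $f_n$, writing $y=y^{(n)}$, we get
\[
\Phi+\phi_n=1+\frac{\ell_n^2}2\big(\omega_n^2(y_1^2+y_2^2)+\omega_n^6y_3^2\big).
\]
The three quantities $y_i^2+u_i^2$ are conserved by this harmonic oscillator. So $f_n$ is a steady state of \eqref{VP} with $\mu=1$. We have $\|f_n\|_{L^\infty}\lesssim\omega_n\ell_n^{-3}\to0$, and the supports shrink to the origin of phase space, whose energy is $1$.
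\end{proof}

\end{document}
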